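\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\kb}{\overline{k}}
\newcommand{\Kb}{\overline{\KK}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
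\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}

\title[Walls of cubic surfaces]{Walls of cubic surfaces, with an application to free quotients of Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc, Schneider and Yasinsky proved that every complex Cremona group of rank at least $4$ maps onto the free group over the set $\CC$. We give a short proof of this theorem, which needs neither the minimal model program, nor the Sarkisov program, nor the boundedness of Fano varieties.

Certain fibrations in cubic surfaces define walls in the set of all linear systems. A computation with one resultant shows that these walls are pairwise disjoint. The homomorphism then lists the walls crossed on the way from a linear system to its image.
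\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Quotients of higher Cremona groups}
The Cremona group $\Bir_\CC(\PP^m)$ fails to be simple as soon as $m\geqslant 2$. This is due to S.~Cantat and S.~Lamy for $m=2$ \cite{CL}, and to J.~Blanc, S.~Lamy and S.~Zimmermann for $m\geqslant 3$ \cite{BLZ}. For $m\geqslant 4$, J.~Blanc, J.~Schneider and E.~Yasinsky showed that cardinality is the only restriction on its quotients. The purpose of this text is to prove their theorem by classical means.

\begin{maintheorem}[\cite{BSY}]\label{thm:free}
Let $m\geqslant 4$, and let $\cF(\CC)$ be the free group with basis $\CC$. Then there exists a surjective homomorphism
\[
\Bir_\CC(\PP^m)\twoheadrightarrow\cF(\CC).
\]
Hence every group of cardinality at most $\lvert\CC\rvert$ is a quotient of $\Bir_\CC(\PP^m)$, and the elements of finite order generate a proper subgroup of $\Bir_\CC(\PP^m)$.
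\end{maintheorem}

\subsection{Cubic surfaces and their walls}
As in \cite{BSY}, we view $\KK=\CC(\PP^m)$ as the function field of a non-trivial Severi-Brauer surface over $\CC(t_1,\ldots,t_{m-2})$. Blowing up suitable points of degree $6$ gives cubic surfaces of Picard rank $2$. Let $\cS$ be the set of all their translates by the Cremona group (Definition~\ref{def:model}). Its elements are defined over various subfields of $\KK$.

A finite-dimensional space of functions $V\subseteq\KK$ which contains $1$ and generates $\KK$ defines a linear system on each $S\in\cS$. We write $\deg_SV$ for its degree. We say that $V$ lies on the \emph{wall} of $S$ if the class of this system is a multiple of $K_S$. As the Picard rank is $2$, this is one linear condition. All the geometry that we need is contained in the following statement.

\begin{maintheorem}\label{thm:walls}
If $V$ lies on the wall of $S\in\cS$, then
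\[
\deg_SV<\deg_TV\qquad\text{for each }T\in\cS\setminus\{S\}.
\]
In particular, the walls of distinct elements of $\cS$ are disjoint.
\end{maintheorem}

When $S$ and $T$ have the same ground field, this is a Noether-Fano inequality for surfaces (Section~\ref{sec:systems}). Otherwise it comes from an explicit pluricanonical form, which is a product of logarithmic forms in two different ways (Section~\ref{sec:forms}). Theorem~\ref{thm:free} follows quickly (Section~\ref{sec:words}): a segment between two linear systems meets finitely many walls, and so spells a word. The walls cut a triangle along disjoint chords, so the word spelled by its boundary is trivial.

\subsection{Relation to other work}

\subsubsection{Relation with \cite{BSY} and \cite{BLZ}}
The proof in \cite{BSY}, which is the only earlier proof we know of, starts from the presentation of the groupoid of Mori fibre spaces by Sarkisov links and elementary relations \cite{HM,BLZ}. It uses Birkar's boundedness theorem \cite{Birkar} to control the relations over bases of small dimension, and a case analysis for the other ones. Theorem~\ref{thm:walls} replaces all three steps.

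Our examples, on the other hand, are taken from \cite{BSY}. The Severi-Brauer surface and the points of degree $6$ of Section~\ref{sec:prelim} appear there. So do the ideas of orienting a link by the Brauer classes of its two ends, and of telling links apart by means of double covers and hypersurfaces without automorphisms. We prove what we need about them, and no result of \cite{BSY} or \cite{BLZ} is used. We rely on resolution of singularities, on textbook facts about surfaces, discrepancies and Brauer groups, and on the Matsumura-Monsky theorem. The further results of \cite{BSY}, on $3$-torsion and on Severi-Brauer surfaces over arbitrary perfect fields, are not considered here.

\subsubsection{Trees, median graphs and motivic invariants}
Reading a word from the walls that a path crosses is a standard device of geometric group theory. A.~Genevois, A.~Lonjou and C.~Urech \cite{GLU} used it to recover the homomorphisms of H.-Y.~Lin and E.~Shinder \cite{LS}. Their walls correspond to divisors and cross each other, so the quotients obtained are abelian. Our disjoint walls are closer to the tree that S.~Lamy and S.~Zimmermann \cite{LZ} built from Bertini involutions of the plane, using the Sarkisov program.

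\subsubsection{Birational rigidity}
Lemma~\ref{lem:NF} is the argument of Segre and Manin for cubic surfaces \cite{Manin}. The two halves of Proposition~\ref{prop:form} are modelled on Sarkisov's use of the divisor $4K+\Delta$ on the base of a conic bundle \cite{Sarkisov}, and on Kawamata's positivity theorem for families of pointed rational curves \cite{Kawamata}. Here both are reduced to identities between rational differential forms.

\section{Preliminaries on Severi-Brauer surfaces and cubic surfaces}\label{sec:prelim}

Throughout, $m\geqslant 4$, $n=m-2$ and $k=\CC(t_1,\ldots,t_n)=\CC(\PP^n)$.

\subsection{A Severi-Brauer surface with rational total space}
We recall two standard facts, see \cite[Chapter 5]{GS}. First, for a smooth projective geometrically integral $k$-variety $Y$, there is an exact sequence
\[
0\longrightarrow\Pic(Y)\longrightarrow\Pic(Y_{\kb})^{\Gal(\kb/k)}\stackrel{\delta}{\longrightarrow}\Br(k),
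\]
compatible with pull-back by $k$-morphisms. Second, suppose that $Y$ is a Severi-Brauer surface, i.e.\ $Y_{\kb}\simeq\PP^2_{\kb}$, and let $h$ be the class of a line. Then $[Y]=\delta(h)$ determines $Y$ up to isomorphism. If $Y(k)=\varnothing$, then $[Y]$ has order $3$ and all closed points of $Y$ have degree divisible by $3$.

Let $u=\sqrt[3]{t_1}$, and let $\sigma\colon u\mapsto\zeta u$ generate $\Gal(k(u)/k)$. We denote by $X$ the Severi-Brauer surface obtained from $\PP^2_{k(u)}$ by descent along the twisted action
\begin{equation}\label{eq:twist}
[x_0:x_1:x_2]\longmapsto[t_2\sigma(x_2):\sigma(x_0):\sigma(x_1)].
\end{equation}

\begin{lem}\label{lem:X}
One has $X(k)=\varnothing$, and the field $\KK=k(X)$ is purely transcendental of degree $m$ over $\CC$.
\end{lem}

\begin{proof}
Put $y_1=x_1/x_0$, $y_2=x_2/x_1$ and $y_3=x_0/(t_2x_2)$, so that $y_1y_2y_3=1/t_2$. In these coordinates, \eqref{eq:twist} reads $(y_1,y_2,y_3)\mapsto(\sigma y_3,\sigma y_1,\sigma y_2)$. A fixed point of \eqref{eq:twist} has no zero coordinate, so it would make $1/t_2$ a norm from $k(u)=\CC(u,t_2,\ldots,t_n)$. This is impossible, since the order of a norm along $t_2=0$ is divisible by $3$.

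The field $\KK$ is the fixed field of an automorphism of $\CC(u,y_1,y_2,y_3,t_3,\ldots,t_n)$ which multiplies $u$ by $\zeta$, permutes the $y_i$ cyclically and fixes the $t_i$. Let $z_0,z_1,z_2$ be linear combinations of the $y_i$ which are eigenvectors for $1,\zeta,\zeta^2$. Then
\[
\KK=\CC(u^3,z_0,z_1/u,z_2/u^2,t_3,\ldots,t_n).\qedhere
\]
\end{proof}

From now on we work with the group $G=\Aut(\KK/\CC)\simeq\Bir_\CC(\PP^m)$.

\subsection{Points of degree $6$}\label{subsec:six}
A general hypersurface of degree $6m$ in $\PP^n$ is smooth and is preserved by no non-trivial element of $\PGL_{n+1}(\CC)$; see \cite{MM} for $n\geqslant 3$ and \cite{Chang} for $n=2$. The space of these hypersurfaces has larger dimension than $\PGL_{n+1}(\CC)$, so they form $\lvert\CC\rvert$ orbits. We may thus fix a set
\[
\cQ\subseteq\CC[t_1,\ldots,t_n],\qquad\lvert\cQ\rvert=\lvert\CC\rvert,
\]
of polynomials of degree $6m$ which define such hypersurfaces, no two of them in the same orbit.

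Let $q\in\cQ$, and write
\[
r=\sqrt q,\qquad \rho=t_2r^3,\qquad j=\rho^2=t_2^2q^3\in k.
\]
The extension $k(u,r)/k$ is cyclic of degree $6$. By \eqref{eq:twist}, its Galois group permutes simply transitively the six points
\[
[0:1:\pm r],\qquad[\pm t_2r:0:1],\qquad[1:\pm r:0]
\]
of $X_{\kb}=\PP^2_{\kb}$. We call them $p_1=[0:1:r],p_2,\ldots,p_6$, and we denote by $S_q\to X$ the blow-up of the closed point that they form. It will be convenient to use the affine coordinates
\begin{equation}\label{eq:xy}
x=x_1/x_0,\qquad y=t_2r(x_2-rx_1)/x_0.
\end{equation}
The function $y$ is the projection from $p_1$, and its values at $p_2,\ldots,p_6$ are
\begin{equation}\label{eq:five}
\infty,\quad 1,\quad -1,\quad -\rho,\quad \rho.
\end{equation}

\begin{lem}\label{lem:cubic}
The surface $S_q$ is a smooth cubic surface of Picard rank $2$. It has a second birational morphism $S_q\to X'_q$ to a Severi-Brauer surface, and $[X'_q]=-[X]$. The pull-backs $h,h'$ of the classes of lines of $X_{\kb}$ and $(X'_q)_{\kb}$ satisfy $h+h'=-2K_{S_q}$ and $h\cdot h'=5$.
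\end{lem}

\begin{proof}
The values \eqref{eq:five} are distinct, so $p_1$ is not collinear with two other $p_i$. By transitivity, no three $p_i$ are collinear. A conic through all six would be smooth and unique. It would then be defined over $k$ and give a closed point of degree at most $2$ on $X$, which does not exist. So $S_q$ is a smooth cubic surface.

Let $E$ be the exceptional divisor. The Galois-invariant classes are generated by $h$ and $E$, so the Picard rank is $2$. The strict transforms of the six conics through five of the $p_i$ form a Galois-invariant set of disjoint lines. Their contraction is $S_q\to X'_q$, and $h'=5h-2E$. This gives $h\cdot h'=5$ and $h+h'=-2K_{S_q}$, whence $\delta(h')=-\delta(h)$.
\end{proof}

\subsection{Cubic models}

\begin{mydef}\label{def:model}
A \emph{model} is a smooth projective geometrically integral variety $Y$ over a field $k_Y$ with $\CC\subseteq k_Y\subseteq\KK$, together with a $k_Y$-isomorphism between its function field and $\KK$. Two models over the same field are identified if the induced birational map is an isomorphism. The group $G$ acts on models by transport of structure, and we put
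\[
\cS=\{gS_q\mid g\in G,\ q\in\cQ\}.
\]
\end{mydef}

Note that $k_Y=H^0(Y,\mathcal O_Y)$ is algebraically closed in $\KK$.

\begin{lem}\label{lem:label}
Let $g\in G$ and $q,q'\in\cQ$ be such that $gS_q=S_{q'}$. Then $q=q'$, and $g$ is induced by a $k$-automorphism of $S_q$ which fixes $h$ and $h'$.
\end{lem}

\begin{proof}
By assumption, $g$ restricts to an automorphism $\theta$ of $k$, and $S_{q'}$ is the base change of $S_q$ by $\theta$. An extension of $\theta$ to $\kb$ thus sends the splitting field $k(u,\sqrt q)$ of the $27$ lines of $S_q$ onto $k(u,\sqrt{q'})$. It therefore sends the unique quadratic subextension $k(\sqrt q)$ onto $k(\sqrt{q'})$.

Now $k(\sqrt q)$ is the function field of a smooth double cover of $\PP^n$. The regular $n$-forms on this cover are the forms $P\,dt_1\wedge\cdots\wedge dt_n/\sqrt q$, where $P$ is a polynomial of degree at most $3m-n-1=2m+1$. Regular $n$-forms are birational invariants, so the birational map of $\PP^n$ given by $\theta$ preserves the very ample system $\lvert\mathcal O(2m+1)\rvert$. It is then an automorphism of $\PP^n$, and it matches the two branch loci. By the choice of $\cQ$, we get $q=q'$ and $\theta=\mathrm{id}$.

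A $k$-automorphism of $S_q$ fixes $h+h'$, and sends the orthogonal class $h-h'$ to $\pm(h-h')$. It cannot exchange $h$ and $h'$, because $\delta(h)=[X]\neq-[X]=\delta(h')$.
\end{proof}

Consequently, each $S=gS_q\in\cS$ has a well-defined \emph{label} $q(S)=q$ and a well-defined ordered pair of classes $(h_S,h'_S)$, transported from $(h,h')$. Both are compatible with the action of $G$.

\section{Linear systems on cubic models}\label{sec:systems}

\subsection{Degrees and walls}
Let $V\subseteq\KK$ be a non-zero finite-dimensional $\CC$-vector space, and let $Y$ be a model. We denote by $V_Y$ the smallest divisor on $Y$ such that $\dv(f)+V_Y\geqslant 0$ for all $f\in V\setminus\{0\}$. These effective divisors have no common component. If they have no common point, we say that $V$ is \emph{free} on $Y$.

If $p\colon Z\to Y$ is a birational morphism of models, then $p_*V_Z=V_Y$, and $V_Z=p^*V_Y$ when $V$ is free on $Y$. We write $VV'$ for the span of the products $ff'$ with $f\in V$ and $f'\in V'$. Then $(VV')_Y=V_Y+V'_Y$, and a product of free spaces is free.

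\begin{mydef}
Let $\cV$ be the set of those $V$ which contain $1$ and generate the field $\KK$. It is stable under products and under $G$. For $S\in\cS$ and any $V$ as above, we define the integers
\[
\deg_SV=-K_S\cdot V_S,\qquad\ell_S(V)=(h_S-h'_S)\cdot V_S.
\]
The \emph{wall} of $S$ is $\cW_S=\{V\in\cV\mid\ell_S(V)=0\}$.
\end{mydef}

Both functions turn products into sums, and are unchanged if $(S,V)$ is replaced with $(gS,gV)$. As $h_S$ and $h'_S$ are nef with sum $-2K_S$, we have
\begin{equation}\label{eq:ell}
\lvert\ell_S(V)\rvert\leqslant 2\deg_SV.
\end{equation}
If $1\in V$, then $V_S$ is effective, so $\deg_SV\geqslant 1$ unless $V\subseteq k_S$. Let us apply this to
\[
H=\langle 1,t_1,\ldots,t_n\rangle.
\]
An inclusion $k\subseteq k_S$ is an equality, since both fields have transcendence degree $n$ and $k$ is algebraically closed in $\KK$. Hence
\begin{equation}\label{eq:H}
H_S=0\ \text{ if }k_S=k,\qquad\deg_SH\geqslant 1\ \text{ if }k_S\neq k.
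\end{equation}
Finally, $K_S$ spans the orthogonal complement of $h_S-h'_S$ in $\Pic(S)\otimes\QQ$. So for $V\in\cW_S$ we have
\[
V_S\sim-\lambda K_S,\qquad\text{where }\lambda=\tfrac13\deg_SV>0.
\]
Intersecting with a line of the cubic surface shows that $\lambda$ is an integer. The letter $\lambda$ keeps this meaning whenever a space $V$ on a wall is given.

\subsection{Models over the same field}

\begin{lem}\label{lem:NF}
Let $S\in\cS$ and $V\in\cW_S$.
\begin{enumerate}
\item\label{NF1} Let $p\colon Z\to S$ be a birational morphism of models, with $V$ free on $Z$. Then $\lambda K_Z+V_Z$ is linearly equivalent to an effective divisor $\Gamma$ whose support is the exceptional locus of $p$.
\item\label{NF2} Let $T\in\cS\setminus\{S\}$ be such that $k_T=k_S$. Then $\deg_TV>\deg_SV$, and $V$ is not free on $T$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{NF1}: The morphism $p$ is a sequence of blow-ups of closed points. Their degrees $d_i$ are at least $3$, as $S$ maps to a non-trivial Severi-Brauer surface. Denoting by $E_i$ the total transforms of the exceptional divisors, we have $K_Z=p^*K_S+\sum E_i$ and $V_Z=p^*V_S-\sum\mu_iE_i$ for some integers $\mu_i$. Since $V$ defines a morphism on $Z$ which is birational onto its image,
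\[
0<V_Z^2=3\lambda^2-\sum d_i\mu_i^2.
\]
So $\mu_i<\lambda$ for each $i$, and we take $\Gamma=\sum(\lambda-\mu_i)E_i$.

\ref{NF2}: Choose $Z$ as in \ref{NF1}, with a birational morphism $p'\colon Z\to T$. Since $K_S^2=K_T^2$ and $S\neq T$, neither $S\dashrightarrow T$ nor its inverse is a morphism. Hence each of $p$ and $p'$ contracts a curve that the other does not contract. In particular, $\lambda K_T+V_T\sim p'_*\Gamma$, which is effective and non-zero. This gives $\deg_TV>3\lambda$.

If $V$ were free on $T$, we would have $\Gamma\sim p'^*p'_*\Gamma+\lambda K_{Z/T}$. The right-hand side is effective and contains every curve contracted by $p'$. Its push-forward to $S$ is thus effective and non-zero, whereas $p_*\Gamma=0$, a contradiction.
\end{proof}

\section{Logarithmic forms and disjointness of walls}\label{sec:forms}

In this section we fix $q\in\cQ$, write $S=S_q$, and use the notation of Section~\ref{subsec:six}. We view $\kb$ inside an algebraic closure $\Kb$ of $\KK$.

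\subsection{Logarithmic forms along vertical divisors}

\begin{mydef}
A non-zero element of $(\Omega^2_{\Kb/\kb})^{\otimes N}=(\Omega^2_{\KK/k})^{\otimes N}\otimes_\KK\Kb$ is \emph{logarithmic} if it is a product of $N$ forms $\dlog f\wedge\dlog g$, where $f,g\in\Kb^*$ and $\dlog f=df/f$.
\end{mydef}

Let $\pi\colon W\to B$ be a morphism of smooth projective complex varieties which induces the extension $k\subseteq\KK$. Then $\Omega^2_{\KK/k}$ is the space of rational sections of $\omega_{W/B}=\omega_W\otimes\pi^*\omega_B^{-1}$. Let $D\subseteq W$ be a prime divisor and let $v\colon\Kb^*\to\QQ$ be a valuation extending $\ord_D$. If $\gamma$ generates $\omega_{W/B}$ at the generic point of $D$, we set $v(f\gamma^{\otimes N})=v(f)$ for $f\in\Kb^*$. We say that $D$ is \emph{vertical} if $\pi(D)\neq B$.

\begin{lem}\label{lem:vertical}
If $D$ is vertical and $\eta$ is logarithmic, then $v(\eta)\geqslant 0$.
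\end{lem}

\begin{proof}
We may assume that $\eta=\dlog f\wedge\dlog g$. Take local coordinates $z_1,\ldots,z_n$ on $B$ at a general point of $\pi(D)$, with $z_1$ vanishing on $\pi(D)$. Then $v(z_1\cdots z_n)\geqslant 1$. Write the $m$-form
\[
\xi=\dlog z_1\wedge\cdots\wedge\dlog z_n\wedge\dlog f\wedge\dlog g
\]
as $\phi\,\omega$, where $\phi\in\Kb^*$ and $\omega$ generates $\omega_W$ at the generic point of $D$. As $dz_1\wedge\cdots\wedge dz_n$ is a local generator of $\omega_B$, we have $v(\eta)=v(z_1\cdots z_n)+v(\phi)$.

On the normalisation of $W$ in $\KK(f,g)$, the valuation $v$ corresponds to a prime divisor $D'$, with some ramification index $s$ over $D$. A wedge product of logarithmic differentials has at most a simple pole along $D'$. So the ramification formula gives
\[
-1\leqslant\ord_{D'}(\xi)=s\,v(\phi)+s-1.
\]
Thus $v(\phi)\geqslant-1$, and $v(\eta)\geqslant 0$.
\end{proof}

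\subsection{A form with two factorisations}

\begin{prop}\label{prop:form}
Let $\lambda>0$ be an even integer, and put $e=\lambda^2/4$ and $N=4\lambda^2=16e$. Let $M_1,M_2\in\lvert-\lambda K_S\rvert$ be divisors defined over $k$, without common component, neither of which contains the exceptional divisor of $S\to X$. Then there is a rational section $\eta$ of $\omega_{S_{\kb}}^{\otimes N}$, with divisor $-2\lambda(M_1+M_2)$, such that both
\[
(4\rho)^e\,\eta\qquad\text{and}\qquad(1-\rho)^{2e}\,\eta
\]
are logarithmic.
\end{prop}

\begin{proof}
We work over $\kb$, with the coordinates \eqref{eq:xy}, and treat one variable at a time.

\smallskip
\textbf{(A)} \emph{The variable $x$.} The divisor $M_i$ is the strict transform of a plane curve $F_i=0$ of degree $3\lambda$, with multiplicity exactly $\lambda$ at each of $p_1,\ldots,p_6$. So $(dx\wedge dy)^\lambda/F_i(x,y)$ has divisor $-M_i$ on $S_{\kb}$, and $F_i(x,y)$ has degree exactly $2\lambda$ in $x$. Let $R(y)\neq 0$ be the resultant of $F_1$ and $F_2$ with respect to $x$. Let $a$ and $b$ run through the roots of $F_1$ and $F_2$ respectively, taken with multiplicities in the algebraic closure of $\kb(y)$. There are $N$ pairs $(a,b)$, and
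\[
\prod_{a,b}\frac{a-b}{(x-a)(x-b)}=\frac{R(y)}{(F_1F_2)^{2\lambda}}.
\]
As $da$ and $db$ are multiples of $dy$, this means that
\begin{equation}\label{eq:x}
\prod_{a,b}\dlog\frac{x-a}{x-b}\equiv\frac{R(y)\,dx^N}{(F_1F_2)^{2\lambda}}\pmod{dy}.
\end{equation}

\smallskip
\textbf{(B)} \emph{The zeros of the resultant.} The homogeneous resultant is a binary form of degree $8\lambda^2=2N$. Denote its divisor on $\PP^1$ by $\cR$, so that $dy^N/R(y)$ has divisor $-\cR$. We claim that all coefficients of $\cR$ are at most $14e$.

By the classical description of resultants, $\cR$ is the push-forward by $y$ of the intersection cycle of the strict transforms of our two curves on the blow-up of $p_1$. Blowing up $p_2,\ldots,p_6$ lowers the local intersection numbers by $\lambda^2=4e$. With \eqref{eq:five}, this gives
\begin{equation}\label{eq:R}
\cR=4e\big([\infty]+[1]+[-1]+[\rho]+[-\rho]\big)+y_*(M_1\cdot M_2),
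\end{equation}
where $M_1\cdot M_2$ is an effective Galois-invariant $0$-cycle of degree $3\lambda^2=12e$ on $S_{\kb}$. This proves the claim away from the five points \eqref{eq:five}.

The fibre of $y$ over one of these five points lies above a line $p_1p_i$ of $X_{\kb}$. This line has $s\leqslant 6$ Galois conjugates. Their intersection is not a line, as the six points are not collinear. It is not a point either, as $X(k)=\varnothing$. So every point of $M_1\cdot M_2$ lies above at most $s-1$ of the conjugates. The part of $M_1\cdot M_2$ above each conjugate has the same degree, which is therefore at most $\frac{s-1}{s}\cdot 12e\leqslant 10e$. The claim now follows from \eqref{eq:R}.

\smallskip
\textbf{(C)} \emph{The variable $y$.} For distinct $a,b\in\PP^1(\kb)$, let $\omega_{a,b}$ be the logarithmic differential of a function with divisor $[a]-[b]$. Its divisor is $-[a]-[b]$. The quadratic differential $\tau=dy^2/\big((y^2-1)(y^2-\rho^2)\big)$ factorises in two ways:
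\begin{equation}\label{eq:tau}
4\rho\,\tau=\omega_{1,-1}\,\omega_{\rho,-\rho},\qquad(1-\rho)^2\,\tau=\omega_{1,\rho}\,\omega_{-\rho,-1}.
\end{equation}
By \textbf{(B)}, the divisor $\cR-e([1]+[-1]+[\rho]+[-\rho])$ is effective of degree $28e$, with coefficients at most $14e$. List its points as $a_1,\ldots,a_{28e}$, equal points being consecutive. Then $a_i\neq a_{i+14e}$ for $i\leqslant 14e$, and the $N$-differential
\[
\beta=\tau^e\prod_{i=1}^{14e}\omega_{a_i,a_{i+14e}}
\]
has divisor $-\cR$. Hence $\beta=c\,dy^N/R(y)$ for some $c\in\kb^*$. We set
\[
\eta=c\,\frac{(dx\wedge dy)^N}{(F_1F_2)^{2\lambda}},
\]
which has divisor $-2\lambda(M_1+M_2)$. By \eqref{eq:tau}, each of $(4\rho)^e\beta$ and $(1-\rho)^{2e}\beta$ is a product of $N$ logarithmic differentials of functions of $y$. Wedging these one by one with the $N$ factors of \eqref{eq:x}, we obtain $(4\rho)^e\eta$ and $(1-\rho)^{2e}\eta$.
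\end{proof}

\subsection{Adjoint divisors and the proof of Theorem~\ref{thm:walls}}
We write $D\succeq D'$ when $D-D'$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. The divisors of zeros and poles of a function $f$ are denoted by $(f)_0$ and $(f)_\infty$.

\begin{prop}\label{prop:adjoint}
Let $V\in\cW_S$, where $S=S_q$. Then every model $W$ over $\CC$ satisfies
\[
K_W+\tfrac1\lambda V_W\succeq H_W.
\]
\end{prop}

\begin{proof}
Replacing $V$ with $V^2$, we may assume that $\lambda$ is even. Let $B\to\PP^n$ be a birational morphism from a smooth projective variety on which the function $q$ defines a morphism to $\PP^1$. The statement is preserved by birational push-forward. By resolution of singularities, we may thus assume that $V$ is free on $W$, that $k\subseteq\KK$ is given by a morphism $\pi\colon W\to B$, and that the generic fibre $Z$ of $\pi$ has a birational morphism of models $p\colon Z\to S$. It suffices to prove the following two relations on $W$, where $j=\rho^2=t_2^2q^3$:
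\begin{align}
K_{W/B}+\tfrac1\lambda V_W&\succeq\tfrac1{16}(j)_\infty,\label{eq:fibre}\\
\pi^*K_B+\tfrac1{16}(j)_\infty&\succeq H_W.\label{eq:base}
\end{align}

\smallskip
\emph{Proof of \eqref{eq:fibre}.} A given prime divisor of $S$ is not a component of $\dv(f)+V_S$ for a general $f\in V$. So we can choose $f_1,f_2\in V$ such that Proposition~\ref{prop:form} applies to $M_i=\dv(f_i)+V_S$. Let $\eta$ be the form that it provides. For each vertical prime divisor $D\subseteq W$ and each extension $v$ of $\ord_D$ to $\Kb$, Lemma~\ref{lem:vertical} gives
\begin{equation}\label{eq:gain}
v(\eta)\geqslant-e\min\{v(\rho),\,2v(1-\rho)\}=e\max\{0,-\ord_D(j)\}.
\end{equation}
Indeed, the minimum is $0$ if $v(\rho)\geqslant 0$, and is $2v(\rho)=\ord_D(j)$ otherwise.

As the divisor of $\eta$ is defined over $k$, we have $\eta=c\,\eta_0$, where $c\in\kb^*$ and $\eta_0$ is defined over $k$. Let $c_1,\ldots,c_s$ be the conjugates of $c$ over $k$, which are also its conjugates over $\KK$. Since \eqref{eq:gain} holds for all extensions $v$, it also holds with $c_i\eta_0$ in place of $\eta$. The product $\eta_1=c_1\cdots c_s\,\eta_0^{\otimes s}$ is a rational section of $\omega_{W/B}^{\otimes sN}$. Consider the $\QQ$-divisor
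\[
\Delta=\tfrac1s\dv(\eta_1)-e\,(j)_\infty+2\lambda\sum_{i=1}^2\big(\dv(f_i)+V_W\big)
\]
on $W$. It is $\QQ$-linearly equivalent to $N\big(K_{W/B}+\frac1\lambda V_W-\frac1{16}(j)_\infty\big)$, and its vertical part is effective by \eqref{eq:gain}.

The restriction $\Delta|_Z$ is $p$-exceptional, because $\eta_0$ has divisor $-2\lambda(M_1+M_2)$ on $S$. It is equivalent to $4\lambda(\lambda K_Z+V_Z)$, hence to $4\lambda\Gamma$, with $\Gamma$ as in Lemma~\ref{lem:NF}\ref{NF1}. The intersection form is negative definite on exceptional divisors, so $\Delta|_Z=4\lambda\Gamma\geqslant 0$. Thus $\Delta$ is effective.

\smallskip
\emph{Proof of \eqref{eq:base}.} Note that $H_W$ is the pull-back of a hyperplane of $\PP^n$. Let $Q\subseteq\PP^n$ be the smooth hypersurface defined by $q$, and let $\widetilde Q\subseteq B$ be its strict transform. Exceptional divisors have non-negative discrepancy over $\PP^n$ and over the pair $(\PP^n,Q)$ \cite[Corollary 2.31]{KM}. In other words, $K_B$ and $K_B+\widetilde Q$ exceed the pull-backs of $K_{\PP^n}$ and $K_{\PP^n}+Q$ by effective divisors. Moreover, $\pi^*\widetilde Q\leqslant(q)_0$ on $W$, because $q$ is a morphism on $B$. As $n+1=m-1$, we get
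\[
\pi^*K_B\succeq-(m-1)H_W,\qquad\pi^*K_B+(q)_0\succeq(5m+1)H_W.
\]
We also have $(j)_\infty\sim(j)_0\geqslant 3(q)_0-2(t_2)_\infty$ and $(t_2)_\infty\leqslant H_W$. Therefore
\[
16\,\pi^*K_B+(j)_\infty\succeq\big(3(5m+1)-13(m-1)-2\big)H_W=(2m+14)H_W\succeq 16H_W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
Using the action of $G$, we may assume that $S=S_q$. If $k_T=k$, we apply Lemma~\ref{lem:NF}\ref{NF2}. Suppose that $k_T\neq k$. Spreading out $T$ and resolving singularities, we find a model $W$ over $\CC$ and a fibration on $W$ whose generic fibre is $T$. The divisors $K_W$, $V_W$, $H_W$ restrict to $K_T$, $V_T$, $H_T$, and effective divisors restrict to effective divisors. So Proposition~\ref{prop:adjoint} gives $K_T+\frac1\lambda V_T\succeq H_T$. Intersecting with $-K_T$ and using \eqref{eq:H}, we obtain
\[
\deg_TV\geqslant\lambda(3+\deg_TH)>3\lambda=\deg_SV.
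\]
Finally, a space lying on two walls would satisfy two opposite strict inequalities.
\end{proof}

\section{From walls to free groups}\label{sec:words}

\subsection{The word of a segment}
Let $\cV^\circ\subseteq\cV$ be the complement of the union of all walls. It is stable under $G$, and Lemma~\ref{lem:link} will show that it is not empty. We say that $S\in\cS$ \emph{separates} $V,V'\in\cV^\circ$ if $\ell_S(V)$ and $\ell_S(V')$ have opposite signs. In this case
\begin{equation}\label{eq:cross}
V^aV'^b\in\cW_S,\qquad\text{where }a=\lvert\ell_S(V')\rvert,\quad b=\lvert\ell_S(V)\rvert.
\end{equation}
The same holds for every pair of positive integers proportional to $(a,b)$. By Theorem~\ref{thm:walls}, the \emph{crossing time} $b/(a+b)$ therefore determines $S$.

\begin{lem}\label{lem:finite}
Two elements $V,V'\in\cV^\circ$ are separated by only finitely many $S\in\cS$.
\end{lem}

\begin{proof}
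Since $V$ contains $1$ and generates $\KK$, there are $f\in\KK^*$ and $c\geqslant 1$ with $fV'\subseteq V^c$. Hence $\deg_SV'\leqslant c\deg_SV$ for all $S\in\cS$. Enlarging $c$, we also have $\deg_SV\leqslant c\deg_SV'$ for all $S$.

Fix $T\in\cS$. If $S$ separates $V$ and $V'$, then Theorem~\ref{thm:walls} applied to \eqref{eq:cross} gives
\[
a\deg_SV+b\deg_SV'\leqslant a\deg_TV+b\deg_TV'.
\]
So one of $\deg_SV$ and $\deg_SV'$ is at most $d=\max\{\deg_TV,\deg_TV'\}$, and both are at most $cd$. By \eqref{eq:ell} we get $a,b\leqslant 2cd$, which leaves finitely many crossing times.
\end{proof}

\begin{mydef}
Let $V,V'\in\cV^\circ$, and let $T_1,\ldots,T_s$ be the elements of $\cS$ separating them, ordered by increasing crossing time. Denoting by $\varepsilon_i\in\{\pm1\}$ the sign of $\ell_{T_i}(V')$, we define an element of the free group with basis $\cQ$ by
\[
w(V,V')=q(T_1)^{\varepsilon_1}\cdots q(T_s)^{\varepsilon_s}\in\cF(\cQ).
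\]
\end{mydef}

By construction, $w(V',V)=w(V,V')^{-1}$, and $w(gV,gV')=w(V,V')$ for all $g\in G$.

\begin{lem}\label{lem:triangle}
For all $V,V',V''\in\cV^\circ$, one has $w(V,V')\,w(V',V'')=w(V,V'')$.
\end{lem}

\begin{proof}
Consider the triangle $\{(a,b,c)\in\RR_{\geqslant 0}^3\mid a+b+c=1\}$. Each $S\in\cS$ defines on it the function $a\ell_S(V)+b\ell_S(V')+c\ell_S(V'')$, which does not vanish at the vertices. Its zero set is a chord joining two sides if $S$ separates two of the three spaces, and is empty otherwise. There are finitely many chords by Lemma~\ref{lem:finite}. They are pairwise disjoint: two chords that meet have a rational point in common, and clearing denominators would give a space $V^aV'^bV''^c$ on two walls.

The word $w(V,V')w(V',V'')w(V'',V)$ lists the ends of the chords along the boundary of the triangle. The two ends of a chord give mutually inverse letters, since the function changes sign there in opposite directions. In a non-empty finite family of disjoint chords, there is one whose ends are cyclically consecutive. We cancel its two letters and remove it. By induction, the word is trivial.
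\end{proof}

\subsection{$6$-links and the proof of Theorem~\ref{thm:free}}
It remains to compute the word attached to the link $X\leftarrow S_q\rightarrow X'_q$.

Choose an effective anticanonical divisor $D$ on $X$, and let $A\subseteq\KK$ be the $\CC$-span of a $k$-basis of $H^0(X,\mathcal O_X(D))$ containing $1$. Fix $q_0\in\cQ$, and define $A'$ in the same way from $X'_{q_0}$. By Lemma~\ref{lem:cubic}, all the surfaces $X'_q$ have the same Brauer class, so they are $k$-isomorphic. For each $q\in\cQ$ there is thus $g_q\in G$, acting trivially on $k$, such that $g_qX'_{q_0}=X'_q$. We take $g_{q_0}=\mathrm{id}$ and put
\[
V_0=AH^9,\qquad V_q=(g_qA')H^9=g_qV_{q_0}.
\]
The anticanonical divisor of a Severi-Brauer surface is very ample. Hence $V_0$ and $V_q$ belong to $\cV$ and are free on $S_q$, where their classes are $3h$ and $3h'$ respectively.

\begin{lem}\label{lem:link}
For each $q\in\cQ$, the spaces $V_0$ and $V_q$ belong to $\cV^\circ$, and $w(V_0,V_q)=q$.
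\end{lem}

\begin{proof}
Let $U=V_0^aV_q^b$, where $a,b\geqslant 0$ are not both zero. Then $U$ is free on $S_q$, and Lemma~\ref{lem:cubic} gives
\[
\deg_{S_q}U=9(a+b),\qquad\ell_{S_q}(U)=12(b-a).
\]
It is thus enough to show that $U\notin\cW_T$ for $T\neq S_q$. Suppose that $U\in\cW_T$. If $k_T=k$, then $U$ is not free on $S_q$ by Lemma~\ref{lem:NF}\ref{NF2}, a contradiction. If $k_T\neq k$, then \eqref{eq:H} gives
\[
\deg_TU\geqslant 9(a+b)\deg_TH\geqslant\deg_{S_q}U,
\]
which contradicts Theorem~\ref{thm:walls}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Define $\Phi\colon G\to\cF(\cQ)$ by $\Phi(g)=w(V_0,gV_0)$. It is a homomorphism, since Lemma~\ref{lem:triangle} gives
\[
\Phi(gg')=w(V_0,gV_0)\,w(gV_0,gg'V_0)=\Phi(g)\Phi(g').
\]
By Lemmas~\ref{lem:triangle} and~\ref{lem:link}, for each $q\in\cQ$ we have
\[
\Phi(g_q)=w(V_0,V_q)\,w(g_qV_{q_0},g_qV_0)=q\,q_0^{-1}.
\]
Composing $\Phi$ with the projection that sends the letter $q_0$ to $1$, we obtain a surjective homomorphism
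\[
\Bir_\CC(\PP^m)\simeq G\twoheadrightarrow\cF(\cQ\setminus\{q_0\})\simeq\cF(\CC).
\]
Every group of cardinality at most $\lvert\CC\rvert$ is a quotient of $\cF(\CC)$. As $\cF(\CC)$ is torsion-free, all elements of finite order lie in the kernel.
\end{proof}

\begin{thebibliography}{GLU23}

\bibitem[Bir21]{Birkar}
C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem[BLZ21]{BLZ}
J.~Blanc, S.~Lamy and S.~Zimmermann, \emph{Quotients of higher-dimensional Cremona groups}, Acta Math. \textbf{226} (2021), 211--318.

\bibitem[BSY22]{BSY}
J.~Blanc, J.~Schneider and E.~Yasinsky, \emph{Birational maps of Severi-Brauer surfaces, with applications to Cremona groups of higher rank}, arXiv:2211.17123.

\bibitem[Cha78]{Chang}
H.~C.~Chang, \emph{On plane algebraic curves}, Chinese J. Math. \textbf{6} (1978), 185--189.

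\bibitem[CL13]{CL}
S.~Cantat and S.~Lamy, \emph{Normal subgroups in the Cremona group}, Acta Math. \textbf{210} (2013), 31--94.

\bibitem[GLU23]{GLU}
A.~Genevois, A.~Lonjou and C.~Urech, \emph{On a theorem by Lin and Shinder through the lens of median geometry}, arXiv:2312.05197.

\bibitem[GS17]{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, 2nd ed., Cambridge Stud. Adv. Math. 165, Cambridge University Press, 2017.

\bibitem[HM13]{HM}
C.~D.~Hacon and J.~McKernan, \emph{The Sarkisov program}, J. Algebraic Geom. \textbf{22} (2013), 389--405.

\bibitem[Kaw97]{Kawamata}
Y.~Kawamata, \emph{Subadjunction of log canonical divisors for a subvariety of codimension $2$}, in: Birational algebraic geometry, Contemp. Math. 207, Amer. Math. Soc., 1997, 79--88.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge University Press, 1998.

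\bibitem[LS24]{LS}
H.-Y.~Lin and E.~Shinder, \emph{Motivic invariants of birational maps}, Ann. of Math. (2) \textbf{199} (2024), 445--478.

\bibitem[LZ20]{LZ}
S.~Lamy and S.~Zimmermann, \emph{Signature morphisms from the Cremona group over a non-closed field}, J. Eur. Math. Soc. \textbf{22} (2020), 3133--3173.

\bibitem[Man86]{Manin}
Yu.~I.~Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, 2nd ed., North-Holland, 1986.

\bibitem[MM64]{MM}
H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1963/64), 347--361.

\bibitem[Sar82]{Sarkisov}
V.~G.~Sarkisov, \emph{On conic bundle structures}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 371--408.

\end{thebibliography}

\end{document}
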